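\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\bk}[1]{\langle #1 \rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Zeit}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\sfO}{\mathsf{O}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
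\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{im}

\title[Symmetries of non-negatively curved exotic spheres]{Non-negatively curved exotic spheres\\ have linearly bounded symmetry degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homotopy sphere is diffeomorphic to the standard sphere if it has a metric of non-negative sectional curvature that is invariant under a $k$-axial action of $\SO(n)$ with $n\geq k+3$. The cohomogeneity of the action is arbitrary. It follows that the isometry group of a non-negatively curved exotic $m$-sphere has dimension at most $100m$. Without the curvature assumption the sharp bound, due to W.-Y. Hsiang, is quadratic in $m$. The proof extends to all cohomogeneities the Jacobi field obstruction found by Grove--Verdiani--Wilking--Ziller and He--Rajan in cohomogeneity one.
\end{abstract}

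\maketitle
\tableofcontents

\section{Introduction}

The \emph{symmetry degree} of a closed Riemannian manifold is the dimension of its isometry group. For the round $m$-sphere it is $m(m+1)/2$. Exotic spheres can be almost as symmetric. W.-Y. Hsiang \cite{Hs} proved that, for large $m$, the symmetry degree of an exotic $m$-sphere is less than $m^2/8+1$, and the value $(m^2+7)/8$ occurs on the exotic Kervaire spheres. The highly symmetric examples share a simple local model. A smooth action of $\SO(n)$ is called \emph{$k$-axial} if every isotropy group is conjugate to a block $\SO(n-j)$ with $0\leq j\leq k$, and the slice representation there is the sum of $k-j$ standard representations and a trivial one. Such actions on homotopy spheres were studied by M. Davis, W.-C. Hsiang and J. Morgan \cite{Da,DHM}. Every homotopy sphere that bounds a parallelizable manifold carries a $2$-axial action.

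Metrics of non-negative sectional curvature were found on an exotic $7$-sphere by D. Gromoll and W. Meyer \cite{GM}, and on all of them in \cite{GZ,GKS}. Recent preprints construct positively curved exotic spheres in dimension seven \cite{HLY} and in infinitely many dimensions \cite{GG}. It is natural to ask how symmetric such metrics can be. The answer is known in cohomogeneity one. K. Grove, L. Verdiani, B. Wilking and W. Ziller \cite{GVWZ} showed that the exotic Kervaire spheres of dimension $2n-1$ have no $\SO(2)\times\SO(n)$ invariant metric with non-negative curvature. C. He and P. Rajan \cite{HR} treated the remaining family in Straume's classification \cite{St}, and concluded that a non-negatively curved homotopy sphere of cohomogeneity one is standard. Our first theorem has no assumption on the cohomogeneity.

\begin{thm}\label{thm:axial}
Let $M$ be a homotopy sphere of dimension $m\geq 5$ with a $k$-axial action of $\SO(n)$, where $k\geq1$ and $n\geq k+3$. If $M$ has an invariant metric with non-negative sectional curvature, then $M$ is diffeomorphic to the standard sphere.
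\end{thm}

\begin{rem}
(a) Some restriction on $n$ is necessary. The isometric $\SO(3)$ action on the Gromoll--Meyer sphere is $2$-axial, so the statement fails for $n=k+1$. Our proof does not cover $n=k+2$.

(b) Restricting to $\SO(n)$ gives the same conclusion for actions of $\SU(n)$ and $\Sp(n)$ that are locally modelled on $k$ standard representations, if $n\geq 2k+3$ and $n\geq 4k+3$ respectively.

(c) The theorem determines the smooth structure. We do not claim that the action is linear.
\end{rem}

By \cite{Br}, every homotopy $(4j-1)$-sphere that bounds a parallelizable manifold, $j\geq2$, is the link of a singularity
\begin{equation}\label{eqn:link}
z_0^{6l-1}+z_1^3+z_2^2+\cdots+z_{2j}^2=0.
\end{equation}
The group $\SO(2j-1)$ acts $2$-axially on the last coordinates, and so do its block subgroups.

\begin{cor}
Let $j\geq3$. If the link of \eqref{eqn:link} is exotic, then it has no non-negatively curved metric invariant under $\SO(5)\subset\SO(2j-1)$.
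\end{cor}

Our second theorem concerns arbitrary groups of isometries. In positive curvature, Wilking \cite{Wi} proved that a closed simply connected $m$-manifold of symmetry degree at least $2m-6$ is homogeneous or tangentially homotopy equivalent to a rank one symmetric space. His proof uses the connectedness lemma, which fails in non-negative curvature. As far as we know, no bound of less than quadratic order was available for non-negatively curved exotic spheres.

\begin{thm}\label{thm:degree}
An exotic $m$-sphere with non-negative sectional curvature has symmetry degree at most $100m$.
\end{thm}

\begin{rem}
We have not tried to optimize the constant $100$.
\end{rem}

\begin{rem}
The obstruction in \cite{GVWZ,HR} has two steps. First, Jacobi field rigidity makes certain Killing fields parallel. Second, two families of $2$-planes, one of them spanned by commuting Killing fields, give incompatible bounds for the order to which the metric differs from its value on a singular orbit. We apply both steps to the Gram matrix $A$ of $k$ Killing fields, and use the concavity theorem of Verdiani and Ziller \cite{VZ}. The singular orbit is replaced by the set where the smallest eigenvalue of $A$ is largest. The sphere $M$ turns out to be a nearby fibre of a map that is singular over this set. Either the two bounds force the singularity to be quadratic in a way that is impossible for a sphere, or $M$ bounds a parallelizable $\Zeit_2$-acyclic manifold.
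\end{rem}

Sections 2 to 5 prepare the proof of Theorem \ref{thm:axial}, which is given in Section 6. Theorem \ref{thm:degree} is proved in Section 7. The appendix contains the comparison of the two bounds.

\section{Preliminaries}

We refer to \cite{Bre} for compact transformation groups. Until the end of Section 6, $M$ is as in Theorem \ref{thm:axial}. We write $X=M/\SO(n)$, and $X^\circ$ for the set of principal orbits.

Let $\Sym$ be the space of symmetric $k\times k$ matrices, with $\bk{S,T}=\tr ST$ and norm $\norm{S}$. The positive and negative parts of $S$ are $S_\pm\geq0$, and $\abs S=S_++S_-$. If $F$ is a function with values in $\Sym$, we put $F_S=\bk{S,F}$.

\subsection{The linear model of a multiaxial action}

This material is a variant of the pullback description in \cite{Da,DHM}. An orbit with isotropy group $\SO(n-j)$ has a neighborhood $\SO(n)\times_{\SO(n-j)}(\Real^{(n-j)\times(k-j)}\times\Real^f)$. For a point $[g,z,t]$ put $\sigma=z^Tz$ and $Y^0=g\diag(I_j,z)\in\Real^{n\times k}$. Then $(\sigma,t,Y^0)$ identifies the neighborhood with
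\begin{equation}\label{eqn:local}
\{(\sigma,t,y):\ y^Ty=\diag(I_j,\sigma)\}.
\end{equation}
Its orbit space is $\{\sigma\geq0\}\times\Real^f$. Thus $X$ is a topological manifold with interior $X^\circ$.

A function on $X$ is called smooth if its lift to $M$ is smooth. By \cite{Sc}, such a function is locally the restriction of a smooth function of $(\sigma,t)$. By the corresponding theorem for equivariant maps \cite{Po} and classical invariant theory, the smooth equivariant maps from \eqref{eqn:local} to $\Real^n$ form a free module over the invariant functions, and the columns of $Y^0$ are a basis.

\begin{lem}\label{lem:contractible}
The spaces $X$ and $X^\circ$ are contractible.
\end{lem}

\begin{proof}
Since $X$ is simply connected, it suffices to show that it is acyclic. The diagonal matrices in $\SO(n)$ form a group $\Zeit_2^{n-1}$. By Borel's formula \cite{Bo}, a subgroup of index at most two has a fixed point, and the isotropy group of that point must have $j\leq1$. So $\SO(n-1)$ fixes a point $p$. By Oliver's theorem \cite{Ol}, $(M\setminus\{p\})/\SO(n-1)$ is acyclic. The restricted action is again $k$-axial, so $p$ is a boundary point of the manifold $M/\SO(n-1)$, which is therefore acyclic too. The fibres of $M/\SO(n-1)\to X$ are the disks $\SO(n-1)\backslash\SO(n)/\SO(n-j)$. The claim follows from the Vietoris--Begle theorem.
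\end{proof}

Hence the smooth equivariant maps $M\to\Real^n$ are the sections of a trivial vector bundle over $X$. Choose a basis, regard it as a map $Y:M\to\Real^{n\times k}$, and put $A=Y^TY$. This is a smooth map $X\to\Sym$, and it is positive definite exactly on $X^\circ$. For $\tau\geq0$ define
\[
M^\tau=\{(x,y)\in X\times\Real^{n\times k}:\ y^Ty=A(x)-\tau I\}.
\]

\begin{lem}\label{lem:model}
For any choice of basis, $Y$ identifies $M$ with $M^0$, and $M^\tau$ is diffeomorphic to $M$ for small $\tau>0$.
\end{lem}

\begin{proof}
Locally $Y=Y^0\Theta$ for an invertible matrix $\Theta(\sigma,t)$, so the first claim follows from \eqref{eqn:local}. In the variable $y^0=y\Theta^{-1}$, the equation of $M^\tau$ is
\[
(y^0)^Ty^0=\diag(I_j,\sigma)-\tau(\Theta\Theta^T)^{-1}.
\]
For $\tau=0$ this equation is regular in $(\sigma,y^0)$. Its solutions with $\tau\geq0$ have $\sigma\geq0$, so they do not depend on how $\Theta$ is extended beyond $X$. Thus, for small $\tau_0$, the union of the sets $M^\tau\times\{\tau\}$ with $0\leq\tau\leq\tau_0$ is a compact manifold with boundary on which $\tau$ is a submersion.
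\end{proof}

\subsection{Subspaces closed under the absolute value}

Let $J\neq0$ be a subspace of $\Sym$ such that $\abs S\in J$ whenever $S\in J$. Its cone $J_+$ of positive semidefinite elements spans $J$. Let $e$ be the orthogonal projection of $I$ to $J$, so that $\bk{e,S}=\tr S$ for $S\in J$.

We call $a\in J_+$ \emph{primitive} if it spans an extreme ray of $J_+$. For such $a$, put $V_a=\im a$ and write matrices in block form with respect to $V_a\oplus V_a^\perp$. Let $J_1\subset J$ consist of the elements with zero diagonal blocks, and let $J_0=\{S\in J:Sa=0\}$. We call $a$ \emph{isolated} if $J_1=0$.

\begin{lem}\label{lem:peirce}
Let $a$ be primitive.
\begin{enumerate}
\item $J=\Real a\oplus J_1\oplus J_0$.
\item Let $0\neq c\in J_1$. After rescaling $c$, we have $\abs c=a+b$ with $0\leq b\in J_0$, and for every $\theta$ the matrix
\[
a_\theta=\cos^2\theta\,a+\sin\theta\cos\theta\,c+\sin^2\theta\,b
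\]
lies in $J_+$ and has the same trace as $a$.
\item $e$ is an interior point of $J_+$. Moreover $e=\kappa a+e_0$, where $\kappa>0$ and $e_0$ is an interior point of $J_0\cap J_+$ in $J_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a'\in J_+$ and $S\in J$. As $\Lambda\to\infty$, the matrix $(\pm S-\Lambda a')_+$ converges to the positive part of the compression of $\pm S$ to $\ker a'$. So this compression lies in $J$. Taking $a'=a$ and subtracting, we may assume that the lower diagonal block of $S$ vanishes.

Let $L:V_a^\perp\to V_a$ be the off-diagonal block. Then $\Lambda(S+\Lambda a)_-$ converges to $a'=L^Ta^{-1}L$, so $a'\in J_+$. The compression of $S$ to $\ker a'$ is its upper diagonal block $S'$, so $S'\in J$. Since $a\pm\eps S'\in J_+$ for small $\eps$, the block $S'$ is a multiple of $a$.

(2) If $L$ is the off-diagonal block of $c$, then $\abs c=\diag((LL^T)^{1/2},(L^TL)^{1/2})$. By (1) we can scale $c$ so that $LL^T=a^2$. Then $L=aU$ with $UU^T=I$, and $b=U^TaU$. Hence $a_\theta=E^TaE$ for $E=(\cos\theta\,I,\ \sin\theta\,U)$, and $EE^T=I$.

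(3) If $H\in J$ pairs non-negatively with $J_+$, then pairing with $H_-$ shows that $H\in J_+$. So $J_+$ is self-dual in $J$, and $e$ is interior because it is positive on $J_+\setminus\{0\}$. The elements of $J_1$ are traceless, so $e\perp J_1$. Finally $e_0$ is the projection of $I$ to $J_0$, and the same argument applies to $J_0$.
\end{proof}

\section{The invariant metrics on a multiaxial manifold}

Fix an invariant metric with non-negative curvature on $M=M^0$. The group $\sfO(n)$ acts by left multiplication on $y$. At a point over $X^\circ$ the isotropy group is $\sfO(n-k)$, and the tangent space is a sum of trivial and standard representations. Since $n-k\geq3$, every $\SO(n-k)$ invariant inner product on it is $\sfO(n-k)$ invariant. Hence $\sfO(n)$ acts by isometries.

Let $(x,y)\in M$, let $\alpha\in\Real^n$ be a unit vector with $y^T\alpha=0$, and let $u\in\Real^k$. The vector $(0,\alpha u^T)$ is tangent to $M$, and its squared length is $u^TB(x)u$ for a positive definite matrix $B(x)$. The function $B$ is smooth on $X$. Indeed, for fixed $\alpha$ it is a smooth invariant function on the $k$-axial $\SO(n-1)$-manifold $\{y^T\alpha=0\}$, which has the same orbit space and the same charts $(\sigma,t)$. Replacing $Y$ by $YB^{1/2}$, we assume from now on that $B=I$.

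Let $P$ be the part of the fixed point set of $\sfO(n-k)$ that lies over $X^\circ$. It is totally geodesic, and it is a principal $\sfO(k)$-bundle over $X^\circ$. A geodesic in $P$ is \emph{horizontal} if it is orthogonal to the $\sfO(k)$-orbits. A minimal geodesic between principal orbits meets only principal orbits. So any two points of $X^\circ$ are joined by a minimal geodesic in $X^\circ$, and this geodesic lifts to a horizontal one.

On $P$ we regard $y$ as a $k\times k$ matrix and set
\[
\Phi=yy^T:P\to\Sym .
\]
Then $\Phi(gp)=g\Phi(p)g^{-1}$ for $g\in\sfO(k)$, and $\Phi=A$ along the section $x\mapsto(x,A(x)^{1/2})$. Write $\Real^n=\Real^k\oplus\Real^{n-k}$. For $u\in\Real^k$ and $\alpha\in\Real^{n-k}$, let $K_{u,\alpha}$ be the Killing field generated by $\alpha u^T-u\alpha^T$. These fields span the normal bundle of $P$, and along $P$
\[
\bk{K_{u,\alpha},K_{v,\beta}}=\bk{\alpha,\beta}\,u^T\Phi v .
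\]

The curvature assumption enters only through the next proposition. Part (1) uses commuting Killing fields as in \cite{GVWZ,HR}; its conclusion has the form of the Beurling--Deny criterion for Dirichlet forms. Part (2) is the concavity theorem of \cite{VZ} in matrix form.

\begin{prop}\label{prop:curv}
\begin{enumerate}
\item If $S,T\geq0$ and $ST=0$, then $\bk{\nabla\Phi_S,\nabla\Phi_T}\leq0$ on $P$. Hence $\abs{\nabla\Phi_{\abs S}}\leq\abs{\nabla\Phi_S}$ for all $S\in\Sym$.
\item Along every horizontal geodesic,
\[
\Phi''\leq\tfrac12\Phi'\Phi^{-1}\Phi'
\quad\text{and}\quad
(\Phi^{-1})''\geq\tfrac32\Phi^{-1}\Phi'\Phi^{-1}\Phi'\Phi^{-1}\geq0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to take $S=uu^T$ and $T=vv^T$ with $u\perp v$. Choose orthonormal vectors $\alpha,\beta\in\Real^{n-k}$. The Killing fields $K=K_{u,\alpha}$ and $K'=K_{v,\beta}$ commute, so
\[
0\leq R(K,K',K',K)=\abs{\nabla_KK'}^2-\tfrac14\bk{\nabla\abs K^2,\nabla\abs{K'}^2}.
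\]
At $p\in P$, the vector $\nabla_KK'$ changes sign under both of the reflections in $\alpha^\perp$ and $\beta^\perp$. The only such vector in $T_pM=T_pP\oplus(\Real^{n-k}\otimes\Real^k)$ is zero. The function $\abs K^2$ is invariant under the reflection in $\alpha^\perp$ and under the stabilizer of $\alpha$ in $\sfO(n-k)$. So its gradient at $p$ is tangent to $P$ and equals $\nabla\Phi_S$. The same holds for $K'$.

(2) Fix a unit vector $\alpha$. Along the geodesic, the Jacobi fields $K_{u,\alpha}$ span the $(-1)$-eigenbundle of the reflection in $\alpha^\perp$, which is parallel. In a parallel orthonormal frame they form an invertible matrix $F$ with $\Phi=F^TF$ and $F''=-RF$, where $R\geq0$. The brackets $[K_{u,\alpha},K_{v,\alpha}]$ come from $\so(k)$ and are orthogonal to the geodesic, so $F^TF'$ is symmetric. Hence $\Phi'=2F^TF'$ and
\[
\Phi''=\tfrac12\Phi'\Phi^{-1}\Phi'-2F^TRF .
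\]
The second inequality follows from $(\Phi^{-1})''=\Phi^{-1}(2\Phi'\Phi^{-1}\Phi'-\Phi'')\Phi^{-1}$.
\end{proof}

\section{Rigidity along the maximum set}

Let $\lambda(x)$ be the smallest eigenvalue of $A(x)$, let $\mu=\max\lambda$, and let $\calC=\{\lambda=\mu\}\subset X^\circ$. By Proposition \ref{prop:curv}(2), $1/\lambda$ is a proper convex function on $X^\circ$. So $\calC$ is compact and totally convex, and it is a deformation retract of $X^\circ$, see \cite{CG,GS}. By Lemma \ref{lem:contractible}, $\calC$ is contractible. Note that $\Phi^{-1}\leq\mu^{-1}I$ over $\calC$.

For $p\in P$ over $\calC$, put
\[
J_p=\{S\in\Sym:\ \Phi(p)S=\mu S,\ \nabla\Phi_S(p)=0\}.
\]
By Proposition \ref{prop:curv}(1), $J_p$ is closed under the absolute value. If $0\leq S\in J_p$, then $(\Phi^{-1})_S$ is critical at $p$. By convexity,
\begin{equation}\label{eqn:min}
(\Phi^{-1})_S\geq\mu^{-1}\tr S\quad\text{along every horizontal geodesic from }p.
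\end{equation}

\begin{prop}\label{prop:J}
There are a contractible neighborhood $U$ of $\calC$ in $X^\circ$, a smooth section $s:U\to P$ and a subspace $J\neq0$ such that $J_{s(x)}=J$ for all $x\in\calC$.
\end{prop}

\begin{proof}
Compress the derivatives of $\Phi$ at $p$ to the $\mu$-eigenspace. Since $\lambda$ is maximal, the resulting linear space contains no positive definite element. So its orthogonal complement contains a nonzero positive semidefinite matrix, and $J_p\neq0$.

Let $\gamma$ be a short horizontal geodesic over $\calC$ from $p$ to $q$, and let $0\leq S\in J_p$. Equality holds in \eqref{eqn:min} along $\gamma$, so $\Phi(q)S=\mu S$. The endpoints of the nearby horizontal geodesics from $p$ form a submanifold through $q$ that is transverse to the $\sfO(k)$-orbit, and on it $(\Phi^{-1})_S$ is minimal at $q$. The derivative along the orbit vanishes because $S$ commutes with $\Phi(q)$. Hence $S\in J_q$, and by symmetry $J_p=J_q$.

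It follows that, along a given smooth section of $P$, the spaces $J_p$ define a map from $\calC$ to a single $\sfO(k)$-orbit in the Grassmannian of $\Sym$. Lifting radial geodesics shows that this map is locally the restriction of a smooth map. So it extends smoothly to a contractible neighborhood $U$, where it lifts to $\sfO(k)$. We use the lift to correct the section.
\end{proof}

\begin{rem}
In the proof above, the Killing fields $K_{u,\alpha}$ with $u\in\im S$ are parallel along $\gamma$. They play the role of the parallel Jacobi fields in \cite[Section 5]{HR}.
\end{rem}

Let $a\in J_+$, $x\in\calC$ and $p=s(x)$. For a horizontal vector $\dot x$ at $p$, differentiate along the geodesic it determines and put
\begin{equation}\label{eqn:H}
H_a(\dot x)=\mu^2(\Phi^{-1})_a''=-\Phi_a''+2\norm{\Phi^{-1/2}\Phi'a^{1/2}}^2 .
\end{equation}
By Proposition \ref{prop:curv}(2), $H_a(\dot x)\geq\frac32\norm{\Phi^{-1/2}\Phi'a^{1/2}}^2$. Let $N^a_x$ be the kernel of the quadratic form $H_a$. Then
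\begin{equation}\label{eqn:N}
d\Phi(\dot x)\,a=0\quad\text{for }\dot x\in N^a_x .
\end{equation}

\begin{lem}\label{lem:N}
\begin{enumerate}
\item If $S\in\Sym$ satisfies $Sa=0$ and $\Phi(p)S=\mu S$, then $\nabla\Phi_S(p)\in N^a_x$.
\item The dimension of $N^e_x$ does not depend on $x\in\calC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $S\geq0$. The vector $\dot x=\nabla\Phi_S(p)$ is horizontal, since $S$ commutes with $\Phi(p)$. The function $\bk{\nabla\Phi_a,\nabla\Phi_S}$ is non-positive and vanishes at $p$, so $\Hess\Phi_a(\dot x,\cdot)=0$ on $T_pP$. Evaluating on the vectors tangent to the $\sfO(k)$-orbit shows that $d\Phi(\dot x)$ commutes with $a$. On $\im a$ we have $d\Phi(\dot x)\leq0$ by Proposition \ref{prop:curv}(1), and $\bk{a,d\Phi(\dot x)}=0$. Hence $d\Phi(\dot x)a=0$, and both terms in \eqref{eqn:H} vanish.

(2) Let $\gamma:[0,1]\to P$ be a short horizontal geodesic over $\calC$ from $s(x_0)$ to a point over $x_1$. Its endpoint differs from $s(x_1)$ by an element of $\sfO(k)$ that preserves $J$, and hence $e$. So we may compute $N^e_{x_1}$ at $\gamma(1)$.

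Put $f=(\Phi^{-1})_e$, which is critical at every point of $\gamma$. For a horizontal vector $w$ at $\gamma(0)$, let $\mathcal J_w$ be the Jacobi field with $\mathcal J_w(0)=0$ and $\mathcal J_w'(0)=w$. It comes from a variation through horizontal geodesics, along which $f$ is convex and satisfies \eqref{eqn:min}. Therefore
\[
h_w(t)=\Hess f(\mathcal J_w(t),\mathcal J_w(t))
\]
is convex and non-negative, with $h_w(0)=0$ and $\mu^2h_w(t)/t^2\to H_e(w)$ as $t\to0$.

Suppose that the horizontal part of $\mathcal J_w(1)$ lies in $N^e_{x_1}$. By \eqref{eqn:N} this part lies in the kernel of the full Hessian of $f$. On the $\sfO(k)$-orbit of $\gamma(1)$ the function $f$ is maximal at $\gamma(1)$, so $h_w(1)\leq0$. Hence $h_w\equiv0$ and $w\in N^e_{x_0}$. Since $\gamma$ is short, taking the horizontal part of $\mathcal J_w(1)$ is an isomorphism. So $\dim N^e_{x_1}\leq\dim N^e_{x_0}$, and by symmetry the dimensions agree.
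\end{proof}

\section{The sphere as a nearby fibre}

We now let $\tau$ increase to $\mu$ in Lemma \ref{lem:model} and study the limit.

\begin{prop}\label{prop:shrink}
For every $0<\tau<\mu$, the set $M^\tau$ is a manifold diffeomorphic to $M$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:model} and Ehresmann's theorem, it suffices to show that $\tau I$ is a regular value of $A(x)-y^Ty$ on $X^\circ\times\Real^{n\times k}$. If not, there are $(x,y)\in M^\tau$ and $S\neq0$ with $yS=0$ and $dA_S=0$ at $x$. Then $AS=\tau S$, so $S$ commutes with $A$, and $\nabla\Phi_S=0$ at the corresponding point of $P$. By Proposition \ref{prop:curv}(1) the same holds for $T=\abs S$. So $(\Phi^{-1})_T$ is critical there, with value $\tau^{-1}\tr T$. Its convexity along a horizontal geodesic to a point over $\calC$ gives $\tau^{-1}\tr T\leq\mu^{-1}\tr T$, a contradiction.
\end{proof}

For $\tau$ close to $\mu$, the manifold $M^\tau$ lies over $U$. From now on we write $A=\Phi\circ s$ on $U$. This changes $M^\tau$ by a diffeomorphism of the form $(x,y)\mapsto(x,yg(x))$ with $g(x)\in\sfO(k)$. Define
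\[
\Psi:\calP=U\times\Real^{n\times k}\to\Sym,\qquad\Psi(x,y)=y^Ty-A(x)+\mu I,
\]
and put $Z=\Psi^{-1}(0)$. The set $Z$ projects onto $\calC$. For small $\delta$ the sets $\{\norm\Psi\leq\delta\}$ are compact, and they form a neighborhood basis of $Z$. At a point of $Z$ we have $d\Psi_S=0$ if and only if $S\in J$. So $d\Psi$ has image $J^\perp$ there.

Below, $C$ denotes positive constants and $o(1)$ denotes quantities that tend to zero as the point tends to $Z$. Both are uniform for matrices $S$ in a bounded set.

\begin{lem}\label{lem:regular}
\begin{enumerate}
\item Suppose that $z_i\to Z$, that $d\Psi_{S_i}(z_i)=0$ with $S_i\to S$, and that $\Psi(z_i)/\norm{\Psi(z_i)}\to D$. Then $S\in J$ and $\bk{\abs S,D}\leq0$.
\item For $S\in J_+$ we have $\Psi_S\geq-o(\norm\Psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By continuity $S\in J$. At $z_i=(x,y)$ we have $yS_i=0$ and $dA_{S_i}=0$. Thus $AS_i=(\mu-\Psi)S_i$ and $[A,S_i]=O(\norm\Psi)$, so $\abs{\nabla\Phi_{S_i}}\leq C\norm\Psi$ at $s(x)$. The same bound holds for $T=\abs{S_i}$, and $AT=(\mu-\Psi)T$.

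The function $(\Phi^{-1})_{ATA}$ has gradient $-\nabla\Phi_T$ at $s(x)$. It is convex along the horizontal lift of a minimal geodesic from $x$ to $\calC$, whose length is $o(1)$. Therefore
\[
\tr(TA)-\mu^{-1}\tr(ATA)\leq o(\norm\Psi).
\]
The left side equals $\bk{T,\Psi}+O(\norm\Psi^2)$.

(2) Apply \eqref{eqn:min} along a minimal geodesic from $\calC$ to $x$. This gives $\bk{\bar S,A^{-1}}\geq\mu^{-1}\tr\bar S$ for a conjugate $\bar S=S+o(1)$ of $S$. Since $A\geq\mu-\Psi$, we have $A^{-1}\leq\mu^{-1}+\mu^{-2}\Psi+O(\norm\Psi^2)$. So $\bk{\bar S,\Psi}\geq-C\norm\Psi^2$.
\end{proof}

Suppose that $D\in\Sym$ is positive on $J_+\setminus\{0\}$. Then so is every matrix on the segment from $I$ to $D$. By Lemma \ref{lem:regular}(1), small positive multiples of this segment consist of regular values of $\Psi$. With Proposition \ref{prop:shrink} we obtain
\begin{equation}\label{eqn:fibre}
\Psi^{-1}(\eta D)\cong M\quad\text{for all small }\eta>0 .
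\end{equation}

For small $\delta$, the set
\[
\calW=\{z\in\calP:\ \Psi(z)\in J,\ \norm{\Psi(z)}<\delta\}
\]
is a submanifold with trivial normal bundle. On $\calW$ the map $\Psi$ takes values in $J$, and its differential vanishes along $Z$. By Lemma \ref{lem:regular}(2) we may assume that $\tr\Psi\geq\norm\Psi/2$ on $\calW$.

The group $\sfO(k)$ acts on the Riemannian product $P\times\Real^{n\times k}$ by $g(p,y)=(gp,yg^{-1})$. The section $s$ identifies $\calP$ with an open part of the quotient, and we give $\calP$ and $\calW$ the induced metrics. Unless otherwise indicated, gradients are now taken on $\calW$. We put
\[
G=\norm{d(\Psi|_\calW)}\quad\text{and}\quad\Gamma=G+\norm\Psi .
\]
The two inequalities of Proposition \ref{prop:curv} pass to $\calW$ up to small errors.

\begin{prop}\label{prop:approx}
\begin{enumerate}
\item For $S\in J$ we have $\abs{\nabla\Psi_{\abs S}}\leq\abs{\nabla\Psi_S}+o(G)+C\norm\Psi$.
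\item Let $S\in J_+$, and let $\gamma:[0,t]\to\calW$ be a curve with bounded velocity and acceleration. Then
\[
(\Psi_S\circ\gamma)'(t)-(\Psi_S\circ\gamma)'(0)\geq-o(1)\sup\nolimits_\gamma\Gamma,
\]
where $o(1)\to0$ as $\gamma$ tends to $Z$ and $t\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\hat\Psi(p,y)=y^Ty-\Phi(p)+\mu I$ on $P\times\Real^{n\times k}$ is equivariant, and $\nabla\hat\Psi_S=(-\nabla\Phi_S,2yS)$. So $\abs{\nabla\hat\Psi_{\abs S}}\leq\abs{\nabla\hat\Psi_S}$ for every $S\in\Sym$. The derivative of $\hat\Psi$ along the orbits is $O(\norm\Psi)$. Hence $\abs{\nabla\hat\Psi_S}$ at $(s(x),y)$ and $\abs{\nabla^\calP\Psi_S}$ at $(x,y)$ differ by $O(\norm\Psi)$.

For $z\in\calW$ and $S\in J$, there is a unique $\tilde S\in S+J^\perp$ with $\nabla^\calP\Psi_{\tilde S}(z)=\nabla\Psi_S(z)$. It satisfies $\tilde S=S+o(1)$.

(1) On $\calW$, the function $\Psi_{\abs{\tilde S}}$ depends only on the projection of $\abs{\tilde S}$ to $J$, which is $\abs S+o(1)$. Thus
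\[
\abs{\nabla\Psi_{\abs S}}-o(G)\leq\abs{\nabla^\calP\Psi_{\abs{\tilde S}}}\leq\abs{\nabla^\calP\Psi_{\tilde S}}+C\norm\Psi=\abs{\nabla\Psi_S}+C\norm\Psi .
\]

(2) Fix a point $z=(x,y)$ of $\gamma$, and put $T=\tilde S_+=(\tilde S+\abs{\tilde S})/2$. Then $\abs{\nabla\hat\Psi_T}\leq C\Gamma$. In particular $\norm{yT^{1/2}}^2\leq\norm y\norm{yT}\leq C\Gamma$.

Lift the velocity of $\gamma$ to a vector $(\dot x,\dot y)$ at $(s(x),y)$ with $\dot x$ horizontal, and differentiate along the geodesic of $P\times\Real^{n\times k}$ with this initial vector. Along it, $\hat\Psi$ is conjugate to the value of $\Psi$ on the projected curve. It follows that
\[
\hat\Psi'=O(\Gamma)\quad\text{and}\quad\hat\Psi_T''=(\Psi_T\circ\gamma)''+O(\Gamma).
\]
Now $\Phi'=\dot y^Ty+y^T\dot y-\hat\Psi'$, so $\Phi'T^{1/2}=y^T\dot yT^{1/2}+O(\Gamma^{1/2})$. Also $y^Ty\leq\Phi$, so $\Phi^{-1/2}y^T$ has operator norm at most one. By Proposition \ref{prop:curv}(2),
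\[
\hat\Psi_T''\geq2\norm{\dot yT^{1/2}}^2-\tfrac12\norm{\Phi^{-1/2}\Phi'T^{1/2}}^2\geq\norm{\dot yT^{1/2}}^2-C\Gamma\geq-C\Gamma .
\]

The projection of $T$ to $J$ is $S+o(1)$. So $H=(\Psi\circ\gamma)''\in J$ satisfies
\begin{equation}\label{eqn:almostconvex}
\bk{S,H}\geq-o(1)\norm H-C\Gamma\quad\text{for all }S\in J_+\text{ with }\norm S\leq1 .
\end{equation}
Taking $S$ proportional to $H_-$ gives $\norm H\leq2\tr H+C\Gamma$. The integral of $\tr H$ is a difference of first derivatives, so $\int\norm H\leq C\sup_\gamma\Gamma$. Now integrate \eqref{eqn:almostconvex}.
\end{proof}

For $z\in Z$ and $S\in J$, let $Q_S$ be the Hessian of $\Psi_S$ at $z$, viewed as a symmetric operator on $T_z\calW$.

\begin{prop}\label{prop:Q}
\begin{enumerate}
\item We have $\abs{Q_{\abs S}v}\leq\abs{Q_Sv}$. If $S,T\in J_+$, then $Q_S\geq0$, and $ST=0$ implies $Q_SQ_T=0$.
\item If $a$ is primitive, then the images of $Q_a$ form a stably trivial vector bundle $\xi_a$ over $Z$ of positive rank.
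\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Proposition \ref{prop:approx}(1) and Lemma \ref{lem:regular}(2) at $\exp_z(tv)$ and let $t\to0$. This gives the first two claims. If $ST=0$, the first claim for $S-T$ says that $\bk{Q_Sv,Q_Tv}\leq0$ for all $v$. So $\tr Q_SQ_T\leq0$, and hence $Q_SQ_T=0$.

(2) First let $a\in J_+$ be arbitrary, and let $z=(x,y)\in Z$. With tangent vectors lifted as in the last proof, $T_z\calW$ is the kernel of
\[
\mathcal L(\dot x,\dot y)=\dot y^Ty+y^T\dot y-d\Phi(\dot x),
\]
and $\mathcal L$ has image $J^\perp$. Since $ya=0$, equation \eqref{eqn:H} gives, for $v=(\dot x,\dot y)\in T_z\calW$,
\[
\bk{Q_av,v}=H_a(\dot x)+2\tr\big(a^{1/2}\dot y^T(I-y\Phi^{-1}y^T)\dot ya^{1/2}\big).
\]
Here $I-y\Phi^{-1}y^T>0$, because $y^Ty=\Phi-\mu I$. So $\ker Q_a$ is the kernel of the restriction $\mathcal L_a$ of $\mathcal L$ to $N^a_x\oplus\{\dot y:\dot ya=0\}$.

By \eqref{eqn:N}, $\mathcal L_a$ takes values in $\{S\in\Sym:Sa=0\}$. A matrix $S$ in this space is orthogonal to the image of $\mathcal L_a$ exactly when $yS=0$ and $\nabla\Phi_S\perp N^a_x$. By Lemma \ref{lem:N}(1), this means that $S\in J$. So the image of $\mathcal L_a$ is independent of $z$, and $\dim\ker Q_a-\dim N^a_x$ is constant.

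By Lemma \ref{lem:N}(2), $Q_e$ now has constant rank. If $a$ is primitive, then $Q_e=\kappa Q_a+Q_{e_0}$, and the two summands have orthogonal images. Their ranks are lower semicontinuous, hence locally constant. So the spaces $N^a_x$ have constant dimension and form a vector bundle over $\calC$, which is trivial since $\calC$ is contractible.

Thus $T\calW|_Z$ and $\ker Q_a$ are both kernels of surjections between trivial bundles. They are stably trivial, and so is $\xi_a$. Finally, $Q_a$ does not vanish on $(0,\alpha u^T)$ if $y^T\alpha=0$ and $\alpha,au\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:axial}}

We show that $J$ has an isolated primitive element, and that such an element produces a filling of $M$. In this section homology has $\Zeit_2$ coefficients. We use twice that the Gysin sequence of a stably trivial vector bundle of positive rank splits, because its top Stiefel--Whitney class vanishes.

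\begin{prop}\label{prop:isolated}
The space $J$ has an isolated primitive element.
\end{prop}

\begin{proof}
We assume that there is none, and show in three steps that $M$ is not a homology sphere.

\emph{Step 1: $Z$ is a submanifold with tangent spaces $\ker Q_e$.} Fix $z_0\in Z$ and use normal coordinates on $\calW$ at $z_0$. Split $T_{z_0}\calW=T_0\oplus T_1$, where $T_0=\ker Q_e$ and $T_1=\im Q_e$, and let $\pi_1$ be the projection to $T_1$. Near $z_0$ the set
\[
\mathcal Y=\{\pi_1\nabla\Psi_e=0\}
\]
is a graph over $T_0$, tangent to $T_0$, and it contains $Z$. Since $e$ is interior in $J_+$, every $Q_S$ vanishes on $T_0$. So $\Psi=O(\abs z^3)$ on $\mathcal Y$. We have to show that $\Psi$ vanishes on $\mathcal Y$ near $z_0$.

In this step the operators $Q_S$ are taken at $z_0$, and $o(1)$ refers to $z\to z_0$. We write $\mathcal E$ for any quantity of size $o(G)+C\norm\Psi$. Let $S,T\in J_+$ with $ST=0$. We claim that
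\begin{equation}\label{eqn:twopoint}
Q_S\nabla\Psi_T=\mathcal E .
\end{equation}
Proposition \ref{prop:approx}(1) for $S-T$ gives $\bk{\nabla\Psi_S,\nabla\Psi_T}\leq o(G^2)+CG\norm\Psi$. We use this inequality at the point $z'=z+\Lambda\Gamma v$, where $v\in\im Q_S$ is a unit vector, $\Lambda\geq1$ is fixed and $\Gamma=\Gamma(z)$. Since $Q_Tv=0$,
\[
\nabla\Psi_S(z')=\nabla\Psi_S(z)+\Lambda\Gamma Q_Sv+o(\Gamma),\qquad\nabla\Psi_T(z')=\nabla\Psi_T(z)+o(\Gamma).
\]
Also $G(z')\leq C\Lambda\Gamma$ and $\norm{\Psi(z')}\leq\norm{\Psi(z)}+o(\Gamma)$. After division by $\Lambda\Gamma$ we obtain
\[
\bk{Q_Sv,\nabla\Psi_T(z)}\leq C\Gamma/\Lambda+o(\Gamma)+C\norm{\Psi(z)},
\]
with $C$ independent of $\Lambda$. As $\Lambda$ and $v$ are arbitrary, \eqref{eqn:twopoint} follows.

Let $a$ be primitive and write $e=\kappa a+e_0$. By \eqref{eqn:twopoint}, $Q_{e_0}\nabla\Psi_a=\mathcal E$ and $Q_a\nabla\Psi_{e_0}=\mathcal E$. On $\mathcal Y$ we have $Q_a\nabla\Psi_e=0$, so $Q_a\nabla\Psi_a=\mathcal E$ as well. Hence $\pi_1\nabla\Psi_a=\mathcal E$ on $\mathcal Y$. The primitive elements span $J$, so on $\mathcal Y$ every gradient $\nabla\Psi_S$ is tangent to $\mathcal Y$ up to $\mathcal E$.

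Now regard $\Psi|_{\mathcal Y}$ as a function on a ball in $T_0$. By what we just proved, Lemma \ref{lem:regular}(2) and Proposition \ref{prop:approx} give the hypotheses of Lemma \ref{lem:unique} in the appendix. That lemma shows that $\Psi|_{\mathcal Y}$ vanishes near $z_0$.

\emph{Step 2: $M$ is an intersection of quadrics over $Z$.} The normal bundle of $Z$ in $\calW$ is $\nu=\im Q_e$. Define $Q:\nu\to J$ by $\bk{S,Q(w)}=\bk{Q_Sw,w}$. Then $\Psi(\exp w)=\frac12Q(w)+O(\abs w^3)$ and $\tr Q(w)\geq\abs w^2/C$.

If $Q(w)=e$ and $Q_Sw=0$ for some $S\in J$, then $Q_{\abs S}w=0$. So $\tr\abs S=\bk{\abs S,Q(w)}=0$ and $S=0$. Thus $e$ is a regular value of $Q$ on every fibre of $\nu$. The maps $\eta^{-1}\Psi(\exp(\sqrt{2\eta}\,w))$ converge smoothly to $Q$ as $\eta\to0$, and their fibres over $e$ stay in a compact set. By \eqref{eqn:fibre}, $M$ is diffeomorphic to $Q^{-1}(e)$.

\emph{Step 3: $M$ is a sphere bundle.} Fix a primitive element $a$. It is not isolated, so $J_0\neq0$ by Lemma \ref{lem:peirce}(2). We have $\nu=\xi_a\oplus\nu_0$ with $\nu_0=\im Q_{e_0}$. The operator $Q_a$ vanishes on $\nu_0$, and $Q_S$ vanishes on $\xi_a$ for $S\in J_0$. For $c\in J_1$, the inequalities $Q_{a_\theta}\geq0$ show that the quadratic form of $Q_c$ vanishes on $\xi_a$ and on $\nu_0$. So a vector $w_1+w_0\in\xi_a\oplus\nu_0$ lies in $Q^{-1}(e)$ if and only if
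\[
\bk{Q_Sw_0,w_0}=\tr S\ \ (S\in J_0),\qquad\bk{Q_cw_0,w_1}=0\ \ (c\in J_1),\qquad\bk{Q_aw_1,w_1}=\tr a .
\]
As in Step 2, the first set of equations is regular and defines a closed manifold $M'\subset\nu_0$.

For $w_0\in M'$, the map $J_1\to\xi_a$, $c\mapsto Q_cw_0$, is injective. Indeed, if $Q_cw_0=0$ for some $c\neq0$, scaled as in Lemma \ref{lem:peirce}(2), then $0=\bk{Q_{\abs c}w_0,w_0}=\tr b>0$. So $M$ is the sphere bundle of a vector bundle over $M'$ that is the complement of a trivial subbundle in $\xi_a$. This bundle is stably trivial, and therefore
\[
\dim H_*(M)=2\dim H_*(M').
\]
The nonempty manifold $M'$ has the free involution $w_0\mapsto-w_0$, so its Euler characteristic is even and $\dim H_*(M')\geq2$. Hence $\dim H_*(M)\geq4$, a contradiction.
\end{proof}

\begin{prop}\label{prop:filling}
The sphere $M$ bounds a compact parallelizable $\Zeit_2$-acyclic manifold.
\end{prop}

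\begin{proof}
Let $a$ be an isolated primitive element with $\norm a=1$. Then $J=\Real a\oplus J_0$, and on $\calW$ we write $\Psi=\psi a+\Psi^0$ with $\Psi^0\in J_0$. Choose a closed ball $B\subset J_0$ centered at $e_0$ in the interior of $J_0\cap J_+$; if $J_0=0$ it is a point. For small $\eta>0$ put
\[
\hat W=\{\psi\leq\eta,\ \Psi^0\in\eta B\},\qquad\hat M=\hat W\cap\{\psi=\eta\},\qquad W=\hat W\cap\{\Psi^0=\eta e_0\}.
\]
Since $\tr\Psi\geq\norm\Psi/2$, we have $\norm\Psi\leq C\eta$ on $\hat W$, and these sets are compact.

If $\Psi_S|_\calW$ is critical at a point, then $d\Psi_{\tilde S}=0$ on $\calP$ at that point, with $\tilde S=S+o(1)$. So Lemma \ref{lem:regular}(1) shows that, for small $\eta$, the map $\Psi^0$ is a submersion at all points of $\hat W$. It also shows that $\Psi|_\calW$ is a submersion at the points of $\hat W$ where $\psi\geq\eta/2$. Hence $W$ is a manifold with boundary, and
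\[
(\hat W,\hat M)\cong(W,\partial W)\times B .
\]
Moreover $W'=W\cap\{\psi\leq\eta/2\}$ is a deformation retract of $W$, and $\partial W\cong M$ by \eqref{eqn:fibre}. The normal bundle of $W$ in the parallelizable manifold $\calP$ is trivial, so $W$ is stably parallelizable.

We claim that $H_*(\partial W)\to H_*(W)$ is onto. Extend $\xi_a$ to a stably trivial subbundle of $T\calW$ over a neighborhood of $Z$. For $z\in W'$ and a unit vector $w\in\xi_a$ at $z$, let $\gamma(t)=\exp_z(tw)$. We use the following elementary inequality. If $f\geq0$ and $\abs{f''}\leq K$ on $[-t_0,t_0]$, and if $2f(0)\leq Kt_0^2$, then
\begin{equation}\label{eqn:glaeser}
f'(0)^2\leq2Kf(0).
\end{equation}

The functions $\tr\Psi$ and $\psi+\tr\Psi$ are non-negative near $Z$. So \eqref{eqn:glaeser} shows that the derivatives of $\tr\Psi$ and $\psi$ along $\gamma$ at $t=0$ are $O(\sqrt\eta)$. Since $Q_a$ is positive definite on $\xi_a$, we have $(\psi\circ\gamma)''\geq1/C$ on an interval independent of $\eta$. Thus $\psi\circ\gamma$ first reaches the value $\eta$ at a time $0<t(z,w)\leq C\sqrt\eta$, which depends continuously on $(z,w)$.

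Next let $S\in J_0\cap J_+$ and $0<\eps<1$. Near $Z$ the function $f=\Psi_S+\eps\tr\Psi$ is non-negative by Lemma \ref{lem:regular}(2). Since $Q_S$ vanishes on $\xi_a$, for small $\eta$ we have $\abs{(f\circ\gamma)''}\leq C\eps$ on an interval that depends only on $\eps$. By \eqref{eqn:glaeser}, $f$ and hence $\Psi_S$ vary by at most $C\sqrt\eps\,\eta$ along $\gamma|_{[0,t(z,w)]}$. If we choose first $\eps$ and then $\eta$ small, this segment stays in $\hat W$.

So $(z,w)\mapsto\gamma(t(z,w))$ maps the sphere bundle of $\xi_a|_{W'}$ to $\hat M$, and in $\hat W$ this map is homotopic to the bundle projection. The projection is onto in homology, by the Gysin sequence. This proves the claim.

Now $\partial W$ is a homotopy sphere whose fundamental class bounds in $W$. By the claim, $W$ is $\Zeit_2$-acyclic. Being connected with nonempty boundary, it is parallelizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axial}]
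Let $W$ be the filling from Proposition \ref{prop:filling}. By \cite{KM}, a homotopy sphere of dimension $m\geq5$ that bounds a parallelizable manifold is standard if the framed surgery obstruction of that manifold vanishes. If $\dim W$ is odd, there is no obstruction. If $\dim W\equiv0\bmod4$, the obstruction is determined by the signature. If $\dim W\equiv2\bmod4$, it is the Arf invariant of a quadratic form on the middle $\Zeit_2$-homology of $W$, see \cite{Bro}. Both invariants vanish because $W$ is $\Zeit_2$-acyclic.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}

We show that a large group acting on a homotopy sphere contains a multiaxial $\SO(n)$. Results of this kind go back to \cite{Hs,HH}, and related arguments appear in \cite{Wi}. We give proofs in the range that we need. No curvature is used before the last step.

\begin{lem}\label{lem:block}
Let $n\geq30$. A subalgebra $\frakh\subset\so(n)$ of codimension less than $n^2/14$ contains a conjugate of a block $\so(n-k)$ with $k<n/7$.
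\end{lem}

\begin{proof}
Let $r$ be the largest dimension of an irreducible $\frakh$-summand of $\Real^n$. Then $\dim\frakh\leq n(r-1)/2$, so the codimension is at least $n(n-r)/2$, and $n-r<n/7$. In particular $r\geq26$. For such $r$, a proper irreducible subalgebra of $\so(r)$ has dimension at most $r^2/4$, by Dynkin's classification \cite{Dy}. Since $r(r-2)/4>n^2/14$, the algebra $\frakh$ projects onto $\so(r)$. So it has an ideal isomorphic to $\so(r)$, and this ideal acts trivially on the remaining $n-r<r$ dimensions.
\end{proof}

\begin{lem}\label{lem:isaxial}
Let $\SO(n)$, $n\geq30$, act smoothly and nontrivially on a homotopy sphere $M$. Suppose that the principal isotropy group contains a block $\SO(n-k)$, where $k$ is minimal and $k<n/7$. Then the action is $k$-axial.
\end{lem}

\begin{proof}
If two subspaces $V,V'\subset\Real^n$ of dimension at least two meet nontrivially, then $\SO(V)$ and $\SO(V')$ generate $\SO(V+V')$. So for each $p\in M$ there is a unique largest subspace $V_p$, of codimension at most $k$, such that $\SO(V_p)$ fixes $p$. The isotropy group of $p$ preserves $V_p$.

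At a principal point $q$, the group $\SO(V_q)$ acts on $T_qM$ by $k$ standard representations and a trivial one. If $q$ lies in a slice at $p$, then $V_q\subset V_p$, and $\SO(V_q)$ acts on $T_pM$ in the same way. The weights of $\SO(V_p)$ on $T_pM$ are invariant under the Weyl group, so each of them is zero or a weight of the standard representation. Hence $\SO(V_p)$ also acts on $T_pM$ by $k$ standard representations and a trivial one.

It remains to show that $\SO(V_p)$ is the full isotropy group of $p$. If not, the isotropy group contains an element $g$ of prime order $\ell$ that acts nontrivially on $V_p^\perp$ and acts on $V_p$ as the identity or as a reflection. The orthogonal complement $D$ of the fixed space of $g$ has dimension at most $k+1$, and $D\not\subset V_p$.

The set $F=\{q\in M:D\subset V_q\}$ is closed, it is fixed by $g$, and it contains an $\SO(D^\perp)$-orbit of positive dimension. It is also open in the fixed point set $M^g$. Indeed, by the linear model for $\SO(V_q)$ at $q\in F$, a nearby point of $M^g$ is fixed by a block $\SO(V')$ with $D\subset V'$ and $\dim V'\geq n-2k>k$. By Smith theory $M^g$ is a $\Zeit_\ell$-homology sphere, so it is connected. Thus $M^g=F$, which contradicts $p\notin F$.
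\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $M$ be a non-negatively curved homotopy $m$-sphere of symmetry degree greater than $100m$. Then $m\geq5$, and we have to show that $M$ is standard. Write the Lie algebra of the isometry group as $\frakg=\mathfrak t\oplus\bigoplus_i\frakg_i$, with $\mathfrak t$ abelian and the $\frakg_i$ simple. By Borel's formula, its rank is at most $(m+1)/2$. Let $\frakh$ be a principal isotropy algebra. Then $c_i=\dim\frakg_i-\dim(\frakh\cap\frakg_i)$ is the largest dimension of an orbit of $\frakg_i$.

Let $\frakh'$ be the sum of the simple ideals of $\frakh$ that are not contained in any $\frakg_i$. Each of them projects injectively to at least two of the $\frakg_i$. The projection of $\frakh'$ to $\frakg_i$ is semisimple and commutes with $\frakh\cap\frakg_i$, so its dimension is at most $c_i$. Hence $2\dim\frakh'\leq\sum c_i$. The center of $\frakh$ has dimension at most $(m+1)/2$, and therefore
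\[
m\geq\dim\frakg-\dim\frakh\geq\dim\mathfrak t+\tfrac12\sum c_i-\tfrac12(m+1).
\]
Thus $2\dim\mathfrak t+\sum c_i\leq3m+1$. Since $\dim\frakg>30(3m+1)$, there is an index $i$ with $\dim\frakg_i>30c_i$.

As $\dim\frakg_i\leq c_i(c_i+1)/2$, we get $c_i\geq60$ and $\dim\frakg_i>1800$. So $\frakg_i$ is $\so(n)$, $\mathfrak{su}(n)$ or $\mathfrak{sp}(n)$ with $n\geq30$. In each case it contains $\so(n)$, whose orbits have dimension at most
\[
c_i<n(2n+1)/30<n^2/14 .
\]
By Lemma \ref{lem:block}, the principal isotropy algebra of $\so(n)$ contains a block $\so(n-k)$ with $k<n/7$. The kernel of $\mathsf{Spin}(n)\to\SO(n)$ lies in the corresponding subgroup, so the action is one of $\SO(n)$. By Lemma \ref{lem:isaxial} it is $k$-axial for the minimal such $k$. Theorem \ref{thm:axial} now shows that $M$ is standard.
\end{proof}

\appendix

\section{The two bounds for the order of vanishing}

The following lemma was used in Step 1 of Proposition \ref{prop:isolated}. It replaces the upper and lower bounds for a logarithmic derivative in \cite[Section 2]{GVWZ} and \cite[Section 6]{HR}. As in those papers, the critical order is two.

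\begin{lem}\label{lem:unique}
Let $J$ be as in Section 2.2, with no isolated primitive element. Let $\Psi$ be a smooth map from a neighborhood of $0\in\Real^d$ to $J$ with $\Psi(x)=O(\abs x^3)$, and put $G=\norm{d\Psi}$. Suppose that the following hold on the ball of radius $\rho$, for all $S\in J$ with $\norm S\leq1$, where $o(1)\to0$ as $\rho\to0$.
\begin{enumerate}
\item[(i)] If $S\geq0$, then $\Psi_S\geq-o(1)\norm\Psi$.
\item[(ii)] $\abs{\nabla\Psi_{\abs S}}\leq\abs{\nabla\Psi_S}+o(1)G+C\norm\Psi$.
\item[(iii)] If $S\geq0$, then along any unit speed segment the derivative of $\Psi_S$ decreases by at most $o(1)\sup(G+\norm\Psi)$, with the supremum taken over the segment.
\end{enumerate}
Then $\Psi$ vanishes near $0$.
\end{lem}

\begin{proof}
Suppose not, and let $\rho$ be small. All constants below are independent of $\rho$. For $0<r<\rho$ define the weight $\varphi$ and the length $\delta$ by
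\[
\varphi(r)=\frac{r^{5/2}}{\rho-r},\qquad\frac1{\delta(r)}=\frac{\varphi'(r)}{\varphi(r)}=\frac5{2r}+\frac1{\rho-r}.
\]
The functions $\varphi$ and $\varphi'$ are increasing, and $\varphi''\leq C\varphi/\delta^2$. On the ball of radius $\delta(\abs x)/2$ about $x$, the functions $\varphi$, $\varphi'$ and $\delta$ of the radius vary by a bounded factor.

Let $K$ be the supremum of $\Psi_a(x)/\varphi(\abs x)$ over $0<\abs x<\rho$ and over $a\in J_+$ with $\tr a=1$. By (i), $K>0$ and $\norm\Psi\leq CK\varphi$. The quotient tends to zero as $\abs x\to0$ and as $\abs x\to\rho$. So $K$ is attained at a point $x_0$ and a primitive element $a$.

We first show that
\begin{equation}\label{eqn:gradient}
G(x)\leq CK\varphi'(\abs x).
\end{equation}
The quotient $G/\varphi'$ attains its maximum $K'$ at some point $x_1$. Choose $S\in J_+$ with $\norm S=1$ and $\abs{\nabla\Psi_S(x_1)}\geq G(x_1)/C$. Follow the segment of length $\delta/2$ from $x_1$ in the direction of this gradient. By (iii), $\Psi_S$ increases by at least $\frac12\delta\varphi'\,(K'/C-o(1)(K'+K))$, where $\delta$ and $\varphi'$ are evaluated at $\abs{x_1}$. The increase is at most $CK\varphi=CK\delta\varphi'$. Hence $K'\leq CK$.

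Now put $r=\abs{x_0}$, $\nu=x_0/r$, $\delta=\delta(r)$, $h=K\varphi(r)$ and $\ell=h/\delta$. At $x_0$ we have
\[
\Psi_a=h,\qquad\nabla\Psi_a=\ell\nu,\qquad G\leq C\ell,\qquad\norm\Psi=o(\ell).
\]
Since $a$ is not isolated, Lemma \ref{lem:peirce}(2) provides $b$, $c$ and $a_\theta$. As $\Psi_{a_\theta}(x_0)$ is maximal at $\theta=0$, we have $\Psi_c(x_0)=0$.

Apply (iii) and \eqref{eqn:gradient} to the segment from $0$ to $x_0$. This gives $\partial_\nu\Psi_{a_\theta}(x_0)\geq-o(\ell)$ for all $\theta$. On the other hand, (ii) for $S=a-b$ gives $\partial_\nu\Psi_b(x_0)\leq o(\ell)$. So $\partial_\nu\Psi_b(x_0)=o(\ell)$, and taking $\theta$ near $\pm\pi/2$ shows that $\partial_\nu\Psi_c(x_0)=o(\ell)$. By (ii) for $S=c$,
\[
\abs{\nabla\Psi_c}\geq\abs{\nabla\Psi_a+\nabla\Psi_b}-o(\ell)\geq\ell-o(\ell)\quad\text{at }x_0 .
\]
Hence there is a unit vector $\omega\perp\nu$ with $\partial_\omega\Psi_c(x_0)\geq\ell-o(\ell)$.

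Let $0<\theta<1/4$ and $x_2=x_0+2\theta\delta\omega$. By (i), (iii) and \eqref{eqn:gradient},
\begin{align*}
\Psi_{a_\theta}(x_2)&\geq\Psi_{a_\theta}(x_0)+2\theta\delta\,\partial_\omega\Psi_{a_\theta}(x_0)-o(h)\\
&\geq h\cos^2\theta+2\theta h\,(\sin\theta\cos\theta-C\sin^2\theta)-o(h)\\
&\geq h\,(1+\theta^2-C\theta^3-o(1)).
\end{align*}
But $\delta\leq2r/5$, so $\abs{x_2}\leq r+2\theta^2\delta^2/r\leq r+\frac45\theta^2\delta$. By the definition of $K$,
\[
\Psi_{a_\theta}(x_2)\leq K\varphi(\abs{x_2})\leq h\,(1+\tfrac45\theta^2+C\theta^4).
\]
If we choose first $\theta$ and then $\rho$ small enough, the two bounds contradict each other.
\end{proof}

\begin{thebibliography}{GVWZ}

\bibitem[Bo]{Bo} A. Borel, \emph{Seminar on transformation groups}, Ann. of Math. Studies \textbf{46}, Princeton Univ. Press, 1960.

\bibitem[Bre]{Bre} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

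\bibitem[Br]{Br} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

\bibitem[Bro]{Bro} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem[CG]{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. (2) \textbf{96} (1972), 413--443.

\bibitem[Da]{Da} M. Davis, \emph{Multiaxial actions on manifolds}, Lecture Notes in Math. \textbf{643}, Springer, 1978.

\bibitem[DHM]{DHM} M. Davis, W.-C. Hsiang and J. W. Morgan, \emph{Concordance classes of regular $O(n)$-actions on homotopy spheres}, Acta Math. \textbf{144} (1980), 153--221.

\bibitem[Dy]{Dy} E. B. Dynkin, \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 245--378.

\bibitem[GG]{GG} F. Galaz-Garc\'ia, \emph{Positive sectional curvature on exotic spheres in infinitely many dimensions}, arXiv:2610.31528, 2026.

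\bibitem[GKS]{GKS} S. Goette, M. Kerin and K. Shankar, \emph{Highly connected 7-manifolds and non-negative sectional curvature}, Ann. of Math. (2) \textbf{191} (2020), 829--892.

\bibitem[GS]{GS} R. E. Greene and K. Shiohama, \emph{Convex functions on complete noncompact manifolds: topological structure}, Invent. Math. \textbf{63} (1981), 129--157.

\bibitem[GM]{GM} D. Gromoll and W. Meyer, \emph{An exotic sphere with nonnegative sectional curvature}, Ann. of Math. (2) \textbf{100} (1974), 401--406.

\bibitem[GVWZ]{GVWZ} K. Grove, L. Verdiani, B. Wilking and W. Ziller, \emph{Non-negative curvature obstructions in cohomogeneity one and the Kervaire spheres}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5} (2006), 159--170.

\bibitem[GZ]{GZ} K. Grove and W. Ziller, \emph{Curvature and symmetry of Milnor spheres}, Ann. of Math. (2) \textbf{152} (2000), 331--367.

\bibitem[HR]{HR} C. He and P. Rajan, \emph{Fake $13$-projective spaces with cohomogeneity one actions}, arXiv:1601.03723, 2016.

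\bibitem[HLY]{HLY} Y.-H. He, Z. Liu and S.-T. Yau, \emph{Positive sectional curvature on all smooth 7-spheres}, arXiv:2609.29426, 2026.

\bibitem[HH]{HH} W.-C. Hsiang and W.-Y. Hsiang, \emph{Differentiable actions of compact connected classical groups I}, Amer. J. Math. \textbf{89} (1967), 705--786.

\bibitem[Hs]{Hs} W.-Y. Hsiang, \emph{On the bound of the dimensions of the isometry groups of all possible riemannian metrics on an exotic sphere}, Ann. of Math. (2) \textbf{85} (1967), 351--358.

\bibitem[KM]{KM} M. A. Kervaire and J. W. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[Ol]{Ol} R. Oliver, \emph{A proof of the Conner conjecture}, Ann. of Math. (2) \textbf{103} (1976), 637--644.

\bibitem[Po]{Po} V. Po\'enaru, \emph{Singularit\'es $C^\infty$ en pr\'esence de sym\'etrie}, Lecture Notes in Math. \textbf{510}, Springer, 1976.

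\bibitem[Sc]{Sc} G. W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem[St]{St} E. Straume, \emph{Compact connected Lie transformation groups on spheres with low cohomogeneity I}, Mem. Amer. Math. Soc. \textbf{119} (1996), no. 569.

\bibitem[VZ]{VZ} L. Verdiani and W. Ziller, \emph{Concavity and rigidity in non-negative curvature}, J. Differential Geom. \textbf{97} (2014), 349--375.

\bibitem[Wi]{Wi} B. Wilking, \emph{Positively curved manifolds with symmetry}, Ann. of Math. (2) \textbf{163} (2006), 607--668.

\end{thebibliography}
\end{document}
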